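# A short proof of the Coja-Oghlan–Vilenchik bound on the $k$-colourability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan and Vilenchik proved that $G(n,d/n)$ is $k$-colourable with high probability for $d<2k\ln k-\ln k-2\ln 2-o_k(1)$. We give a short, elementary proof. The cluster of a planted colouring is bounded by exposing the edges at one vertex last, so no core has to be constructed. The optimisation over doubly stochastic matrices is replaced by one inequality with a direct proof.

## 1. Introduction

Achlioptas and Friedgut [2] proved that for every $k\ge3$ there is a sequence $d_{k\text{-col}}(n)$ with the following property. For every fixed $\varepsilon>0$, the random graph $G(n,p)$ is $k$-colourable with high probability (w.h.p.) if $np<(1-\varepsilon)d_{k\text{-col}}(n)$, and is w.h.p. not $k$-colourable if $np>(1+\varepsilon)d_{k\text{-col}}(n)$.

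We prove the main theorem of Coja-Oghlan and Vilenchik [10, Theorem 1.1], with an explicit error term.

**Theorem 1.** *For all sufficiently large $k$,*
$$\liminf_{n\to\infty}d_{k\text{-col}}(n)\ \ge\ d_k:=2k\ln k-\ln k-2\ln2-\frac{20}{\sqrt k}.$$

### Previous results

Write $o_k(1)$ for a quantity tending to zero as $k\to\infty$. The first moment method gives the upper bound $(2k-1)\ln k$ on $\limsup_n d_{k\text{-col}}(n)$. Coja-Oghlan [6] improved this to $(2k-1)\ln k-1+o_k(1)$. Achlioptas and Naor [3] proved the lower bound $2(k-1)\ln(k-1)$, and [10] raised it to $(2k-1)\ln k-2\ln2-o_k(1)$.

Up to the $o_k(1)$ term, this remains the best lower bound I know of. Bapst, Coja-Oghlan, Hetterich, Raßmann and Vilenchik [5], building on [10], refined it to the exact condensation threshold for large $k$. A variational formula for that threshold for every $k\ge3$ was obtained in [8, 9]. These proofs need more machinery than [10]. The extensions to regular graphs [7] and hypergraphs [4] follow the scheme of [10]. I know of no earlier proof of the bound that is simpler than the one in [10].

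### What is new

The contribution is the proof. As in [10], we distinguish colourings close to a given colouring from those far from it. Each of the two resulting problems gets a new solution.

1. **Close colourings.** The proof in [10] constructs a core by a three-stage process, establishes several expansion properties, shows that the core is frozen, and counts the vertices with spare colours. Section 3 replaces all of this by two union bounds for one family of sets that is closed under unions. Only an expectation is estimated.

2. **Far colourings.** The proof in [10] first shows that it suffices to treat "separable" overlap matrices. It then maximises over them by local variations, with different arguments for four ranges of the number of large entries. Section 4 replaces this by a single inequality, proved by estimating each row and applying convexity to the columns. It needs no separability and no analysis of maximisers.

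Apart from textbook facts, the only result used in the proof is the Achlioptas–Friedgut theorem stated above, which defines $d_{k\text{-col}}(n)$.

**Borrowed ideas.** Overlap matrices and the summation in Section 5 come from [3]. The use of the planted model follows [1], and treating the cluster separately follows [10, 11]. Sorting rows by their largest entry appears in [10]; see also [12] for related second moment estimates. The loose sets of Section 3 are relatives of the sets used to study frozen vertices [14] and of stopping sets in coding theory [13]. Exposing one vertex last is the basic step of the cavity method [13].

## 2. Reduction to two estimates

Fix a sufficiently large $k$, and put $\ell=\ln k$ and $d=d_k$. The symbols $O,\Theta,o$ without a subscript refer to $n\to\infty$, with constants that may depend on $k$. We use the convention $0\ln 0=0$.

Until the last step of the proof, $n=kN$ for an integer $N$, and $V=[n]$. Let $\mathcal B$ be the set of maps $V\to[k]$ in which every colour class has size $N$. By Stirling's formula,
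$$|\mathcal B|=\Theta\big(k^nN^{-(k-1)/2}\big).\tag{1}$$

**Two random multigraphs.** Under the law $\mathbb P$, choose $M\sim\mathrm{Poisson}(dn/2)$, and let $G$ be a list of $M$ independent uniform pairs from $V\times V$, regarded as edges. Let $Z$ be the number of proper colourings of $G$ in $\mathcal B$. Its conditional mean given $M$ is
$$\Lambda=|\mathcal B|\,(1-1/k)^M .$$

For $\sigma\in\mathcal B$, the *planted* law $\mathbb Q_\sigma$ is defined in the same way, except that each edge is uniform among the pairs $(u,v)$ with $\sigma(u)\ne\sigma(v)$. If $\sigma$ is proper for $G$, then $\mathbb P(G)=(1-1/k)^M\,\mathbb Q_\sigma(G)$. Hence
$$\mathbb P(Z>0)=\sum_{\sigma\in\mathcal B}\ \sum_{G:\ \sigma\text{ proper}}\frac{\mathbb P(G)}{Z(G)}=\sum_{\sigma\in\mathcal B}\mathbb E_{\mathbb Q_\sigma}\frac{(1-1/k)^M}{Z}.$$
By symmetry, all terms of the last sum are equal. From now on fix $\sigma\in\mathcal B$, put $V_i=\sigma^{-1}(i)$ and $\mathbb Q=\mathbb Q_\sigma$, and let $\mathbb E$ denote expectation under $\mathbb Q$. We have obtained the standard size-biasing identity
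$$\mathbb P(Z>0)=\mathbb E[\Lambda/Z].\tag{2}$$

**Close and far colourings.** The *overlap* of $\tau\in\mathcal B$ is the doubly stochastic matrix
$$\rho_{ij}=|V_i\cap\tau^{-1}(j)|/N .$$
Call an entry *heavy* if it is at least $3/4$. Each row and each column has at most one heavy entry. Call $\rho$, and also $\tau$, *far* if some row has no heavy entry. Let $Z_{\rm far}$ be the number of far proper colourings.

The *cluster* $\mathcal C$ is the set of proper colourings in $\mathcal B$ that differ from $\sigma$ on at most $N/4$ vertices of each $V_i$. If a proper colouring is not far, then permuting its colours puts it in $\mathcal C$. Therefore
$$Z\le Z_{\rm far}+k!\,|\mathcal C|.\tag{3}$$

**Proposition 2.** $\ \mathbb E\ln|\mathcal C|\le\big(1+12/\sqrt k+o(1)\big)N\ln2$.

**Proposition 3.** *There is a constant $K=K(k)>0$ such that $\mathbb E[Z_{\rm far}\mid M]\le K\Lambda$ whenever $\Lambda\ge1$.*

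**Proof of Theorem 1.** Put $b=\ln2+9/\sqrt k$. Since $M/n\to d/2$ in probability, (1) shows that $N^{-1}\ln\Lambda$ converges in probability to
$$k\ell+\frac{dk}2\ln\Big(1-\frac1k\Big)=k\ell-\frac d2\Big(1+\frac1{2k}+\frac{1}{3k^2}+\cdots\Big)=\ln2+\frac{10+o_k(1)}{\sqrt k}>b .$$
So $\Lambda\ge e^{bN}$ w.h.p.

Under $\mathbb Q$ we have $\sigma\in\mathcal C$, so $\ln|\mathcal C|\ge0$. Since $12\ln2<9$, Proposition 2 and Markov's inequality give a constant $\delta=\delta(k)>0$ such that, for large $n$,
$$\mathbb Q\big(|\mathcal C|\le e^{bN}\big)\ge3\delta .$$
Proposition 3 and Markov's inequality give
$$\mathbb Q\big(\Lambda\ge1\text{ and }Z_{\rm far}>K\Lambda/\delta\big)\le\delta .$$
By (3), for large $n$ we thus have $Z\le(K/\delta+k!)\Lambda$ with $\mathbb Q$-probability at least $\delta$. Now (2) yields
$$\mathbb P(Z>0)\ge\frac{\delta}{K/\delta+k!}.$$

Under $\mathbb P$, deleting loops and merging parallel edges gives exactly $G(n,1-e^{-d/n})$. Fix $0<d'<d$. For any large integer $n'$, put $n=k\lceil n'/k\rceil$. Then $d'/n'\le1-e^{-d/n}$, so $G(n',d'/n')$ can be realised as a subgraph of this graph. Its probability of being $k$-colourable is therefore bounded away from zero. By the Achlioptas–Friedgut theorem, $\liminf_n d_{k\text{-col}}(n)\ge d'$. Let $d'\uparrow d$. ∎

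## 3. The cluster: proof of Proposition 2

Let $a_v$ be the number of colours other than $\sigma(v)$ that the vertex $v$ receives in members of $\mathcal C$. Then
$$|\mathcal C|\le\prod_v(1+a_v)\le2^{\sum_va_v}.$$
All the $a_v$ have the same distribution. So it suffices to fix one vertex $v$ and prove
$$\mathbb E\,a_v\le\frac{1+12/\sqrt k}{k}+o(1).\tag{4}$$
We will find a small set $W$, independent of the edges at $v$, that contains every vertex that can be recoloured together with $v$.

**Unblocking a colour.** Under $\mathbb Q$, the numbers of edges joining the unordered pairs of differently coloured vertices are independent Poisson variables. Their common mean is
$$\frac d{(k-1)N}\ge\frac{2\ell}N .$$
Call $R\subseteq V$ *small* if $|R\cap V_j|\le N/4$ for every $j$. Say that $R$ *unblocks* colour $j$ at a vertex $u$ if $j\neq\sigma(u)$ and $u$ has no neighbour in $V_j\setminus R$.

Let $R$ be a fixed small set, and write $|R\cap V_j|=xN$. The probability that $R$ unblocks $j$ at $u$ is at most
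$$e^{-2\ell(1-x)}=k^{-2}k^{2x}\le k^{-2}\big(1+4x\sqrt k\big),$$
by convexity of $k^{2x}$ on $[0,1/4]$. Summing over $j$ gives, for every vertex $u$,
$$\mathbb E\,\#\{\text{colours that $R$ unblocks at }u\}\le\theta(|R|),\qquad\text{where }\ \theta(m):=\frac1k\Big(1+\frac{4m}{N\sqrt k}\Big).\tag{5}$$

**Loose sets.** Call $R$ *loose* if $v\in R$ and $R$ unblocks some colour at every $u\in R\setminus\{v\}$. A union of loose sets is loose.

The condition at $u$ depends only on the edges between $u$ and $V\setminus R$. These sets of potential edges are disjoint for different $u\in R\setminus\{v\}$, and none contains an edge at $v$. This has two consequences. First, the family of loose sets is independent of the edges at $v$. Second, by (5), every small $R$ satisfies
$$\mathbb Q(R\text{ is loose})\le\theta(|R|)^{|R|-1}\le k\,\theta(|R|)^{|R|}.\tag{6}$$

**Claim.** *W.h.p. every small loose set $R$ satisfies $|R|\le3N$ and $|R\cap V_j|\le N/8$ for all $j$.*

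*Proof.* By (6), the expected number of small loose sets of a given size $m>3N$ is at most
$$k\binom nm\theta(m)^m\le k\Big(\frac{eN}m+\frac{4e}{\sqrt k}\Big)^m\le k\,(0.95)^m .$$
The sum over $m>3N$ is $o(1)$.

If $|R|\le3N$, then $\theta(|R|)\le2/k$. So for each $j$, the expected number of small loose sets with $|R|\le 3N$ and $|R\cap V_j|>N/8$ is at most
$$k\sum_{R\subseteq V}\Big(\frac2k\Big)^{|R|}k^{|R\cap V_j|-N/8}=k\cdot3^N\Big(1+\frac2k\Big)^{n-N}k^{-N/8}\le k\big(3e^2k^{-1/8}\big)^N=o(1).$$
This proves the claim. ∎

Let $W$ be the union of all small loose sets. When the conclusion of the claim holds, the union of two small loose sets is again small and loose, because $N/8+N/8=N/4$. By induction, $W$ itself is then small and loose. So w.h.p. $W$ is small and $|W|\le3N$.

Suppose that $\tau\in\mathcal C$ and $\tau(v)\ne\sigma(v)$. The set $R=\{u:\tau(u)\ne\sigma(u)\}$ is small and contains $v$. It unblocks the colour $\tau(u)$ at each $u\in R$, since $\tau$ is proper and gives that colour to all of $V_{\tau(u)}\setminus R$. Thus $R$ is loose, so $R\subseteq W$, and $W$ unblocks $\tau(v)$ at $v$.

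It follows that $a_v$ is at most the number of colours that $W$ unblocks at $v$. As $W$ is independent of the edges at $v$, we may condition on $W$ and apply (5):
$$\mathbb E\,a_v\le\theta(3N)+k\,\mathbb Q\big(W\text{ is not small or }|W|>3N\big)=\theta(3N)+o(1).$$
This is (4). ∎

## 4. An inequality for doubly stochastic matrices

For a doubly stochastic $k\times k$ matrix $\rho$, define
$$D=\sum_{i,j}\rho_{ij}\ln(k\rho_{ij}),\qquad t=\frac{\sum_{i,j}\rho_{ij}^2-1}{k-1}=\frac1{k-1}\sum_{i,j}\Big(\rho_{ij}-\frac1k\Big)^2\in[0,1].$$

**Lemma 4.** *If $k$ is sufficiently large and $\rho$ is far, then*
$$D\ \ge\ k\ell t+2\ell\,t(1-t)+t .$$

*Proof.* For $y\ge0$ and $\mu>0$, Taylor's formula gives
$$\varphi(y,\mu):=y\ln\frac y\mu-y+\mu=(y-\mu)^2\int_0^1\frac{1-w}{(1-w)\mu+wy}\,dw .\tag{7}$$
The integral is decreasing in $y$, and it is at least $1/2$ when $y,\mu\le1$.

Split $D=\sum_iD_i$ and $kt=\sum_it_i$ into the contributions of the rows:
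$$D_i=\sum_j\rho_{ij}\ln(k\rho_{ij}),\qquad t_i=\frac k{k-1}\sum_j\Big(\rho_{ij}-\frac1k\Big)^2=1-\frac k{k-1}\Big(1-\sum_j\rho_{ij}^2\Big).$$

Permute the rows and columns so that the heavy entries are $\rho_{11},\dots,\rho_{ss}$, where $s\ge 0$. Since $\rho$ is far, $r:=k-s\ge1$. Let $\rho'$ be $\rho$ with its heavy entries replaced by zero. Row $i$ and column $i$ of $\rho'$ have the same sum $x_i$. We have $x_i\le1/4$ for $i\le s$, and $x_i=1$ for $i>s$. Put
$$J_i=\sum_j\rho'_{ij}\ln\frac{\rho'_{ij}}{x_i/k},\qquad J=\sum_iJ_i,\qquad X=\sum_{i\le s}x_i,\qquad Y=J+X,$$
where terms with $\rho'_{ij}=0$ are zero. Each $J_i$ is nonnegative by Jensen's inequality. We will show that $D-k\ell t\ge(1/5-o_k(1))Y$, while the other two terms in the lemma are $o_k(1)Y$.

**Rows without a heavy entry.** Let $i>s$. The monotonicity of the integral in (7) gives
$$J_i=D_i=\sum_j\varphi\Big(\rho_{ij},\frac1k\Big)\ge\frac{\varphi(3/4,1/k)}{(3/4-1/k)^2}\sum_j\Big(\rho_{ij}-\frac1k\Big)^2\ge\frac54\,\ell\,t_i,$$
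because the fraction equals $(4/3+o_k(1))\ell$. Hence
$$D_i-\ell t_i\ge J_i/5\qquad\text{and}\qquad0\le t_i\le J_i .\tag{8}$$

**Rows with a heavy entry.** Let $i\le s$ and $x=x_i$. From $(1-x)^2\le\sum_j\rho_{ij}^2\le(1-x)^2+x^2$ we get
$$2x(1-x)\le1-t_i\le3x.\tag{9}$$
Since $(1-x)\ln(1-x)\ge-x$, we also have
$$D_i=(1-x)\ln\big(k(1-x)\big)+x\ln x+J_i\ \ge\ (1-x)\ell-x+x\ln x+J_i .$$
Together these give
$$D_i-\ell t_i\ \ge\ J_i+x+x\big[\ln(kx)-2x\ell-2\big]\ \ge\ J_i+x-e^3/k .\tag{10}$$
To check the last step, note that for $1/\ell\le x\le1/4$ the bracket is at least $\ell/2-\ln\ell-2>0$. For $x<1/\ell$ it is at least $\ln(kx)-4$, and the minimum of $x(\ln(kx)-4)$ is $-e^3/k$.

Summing (8)–(10) over the rows, we obtain
$$D-k\ell t\ge\frac Y5-e^3\,\frac sk\qquad\text{and}\qquad\Big|t-\frac sk\Big|\le\frac{3Y}k .\tag{11}$$

**Columns.** Let $\mu=\frac1k\sum_ix_i=(X+r)/k\in(0,1]$. Apply the log-sum inequality $\sum_i\alpha_i\ln(\alpha_i/\beta_i)\ge(\sum_i\alpha_i)\ln(\sum_i\alpha_i/\sum_i\beta_i)$ to each column in the definition of $J$. This gives
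$$J\ge\sum_jx_j\ln\frac{x_j}\mu=\sum_j\varphi(x_j,\mu).\tag{12}$$
By (7), it follows that
$$J\ge\frac12\sum_j(x_j-\mu)^2=\frac1{2k}\sum_{i<j}(x_i-x_j)^2\ge\frac{rs}{2k}\Big(\frac34\Big)^2\ge\frac{rs}{4k}.\tag{13}$$
We also have
$$Y\ge\frac{\ell s}{4k}.\tag{14}$$
Indeed, this follows from (13) if $r\ge\ell$, and it is trivial if $X\ge\ell$. Otherwise $\mu\le2\ell/k$. Since $x_k=1$, (12) then gives $J\ge\varphi(1,\mu)\ge\ell-\ln(2\ell)-1\ge\ell/4$.

**Conclusion.** The function $t(1-t)$ is $1$-Lipschitz on $[0,1]$. So (11), (13) and (14) yield
$$\frac sk\le\frac{4Y}\ell,\qquad t\le\frac sk+\frac{3Y}k\le\frac{7Y}\ell,\qquad t(1-t)\le\frac{rs}{k^2}+\frac{3Y}k\le\frac{7Y}k .$$
Using the first part of (11), we conclude that for large $k$,
$$D-k\ell t-2\ell\,t(1-t)-t\ \ge\ \Big(\frac15-\frac{4e^3+7}\ell-\frac{14\ell}k\Big)Y\ \ge\ 0 .\qquad∎$$

## 5. Far colourings: proof of Proposition 3

Put $z=1/(k-1)$, and let $\tau\in\mathcal B$ have overlap $\rho$. By inclusion–exclusion, a random edge of the planted model has differently coloured ends under $\tau$ with probability
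$$\frac{1-2/k+k^{-2}\sum_{i,j}\rho_{ij}^2}{1-1/k}=\Big(1-\frac1k\Big)(1+tz).$$
Let $\pi(\rho)$ be the fraction of maps in $\mathcal B$ with overlap $\rho$. Then
$$\frac{\mathbb E[Z_{\rm far}\mid M]}\Lambda=\sum_{\rho\text{ far}}\pi(\rho)\,(1+tz)^M.\tag{15}$$

The function $\psi(w)=(1+w)\ln(1+w)$ is convex and vanishes at $0$, so $\psi(tz)\le t\psi(z)$. Thus
$$\ln(1+tz)\le t\,\frac{1+z}{1+tz}\,\ln(1+z)\le t\big(1+(1-t)z\big)\ln(1+z).$$
The hypothesis $\Lambda\ge1$ gives $M\ln(1+z)\le\ln|\mathcal B|\le Nk\ell$. Using $kz\le2$ and Lemma 4, we get for every far $\rho$
$$M\ln(1+tz)\le N\big(k\ell t+2\ell\,t(1-t)\big)\le N(D-t).$$
Hence (15) is at most
$$\sum_\rho\pi(\rho)\,e^{ND}e^{-Nt},\tag{16}$$
where the sum is over all overlaps. This does not depend on $M$, and it remains to show that it is $O(1)$.

We have
$$\pi(\rho)=\frac1{|\mathcal B|}\prod_{i=1}^k\frac{N!}{\prod_j(N\rho_{ij})!}.$$
The $i$th multinomial coefficient is at most $\prod_j\rho_{ij}^{-N\rho_{ij}}=k^Ne^{-ND_i}$. So (1) gives $\pi(\rho)e^{ND}=O(N^{(k-1)/2})$ for all $\rho$. There are at most $(N+1)^{k^2}$ overlaps, and those with an entry below $1/(2k)$ have $t\ge1/(4k^3)$. Their total contribution to (16) is therefore $o(1)$.

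If all entries are at least $1/(2k)$, Stirling's formula improves the bound on each multinomial coefficient by a factor $O(N^{-(k-1)/2})$. Hence, uniformly over these overlaps,
$$\pi(\rho)e^{ND}=O\big(N^{-(k-1)^2/2}\big).$$
An overlap is determined by the $(k-1)^2$ integers $h_{ij}=N\rho_{ij}$ with $i,j<k$, and
$$Nt\ge\sum_{i,j<k}\frac{(h_{ij}-N/k)^2}{kN}.$$
So these overlaps contribute at most
$$O(1)\Big(N^{-1/2}\sum_{h\in\mathbb Z}e^{-(h-N/k)^2/(kN)}\Big)^{(k-1)^2}=O(1).$$
This proves Proposition 3 and completes the proof of Theorem 1. ∎

## 6. The chromatic number for almost all average degrees

As in [10], Theorem 1 determines the chromatic number for a set of average degrees of asymptotic density one.

**Corollary 5.** *For large $k$ and every fixed $c$ in the interval $I_k=\big((2k-3)\ln(k-1),\,d_k\big)$, w.h.p. $\chi(G(n,c/n))=k$. The union of these intervals has asymptotic density $1$ in $(0,\infty)$.*

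*Proof.* Theorem 1 gives $\chi\le k$ w.h.p. The first moment bound for $k-1$ colours gives $\chi\ge k$ w.h.p. The length of $I_k$ is $(2+o_k(1))\ln k$, while the gap between $I_k$ and $I_{k+1}$ has bounded length $2\ln2+20/\sqrt k$. ∎

Using the upper bound of [6] in place of the first moment bound lowers the left endpoint of $I_k$ by $1-o_k(1)$, as in [10].
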